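\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Lie solvability in characteristic two]{A short proof of the classification of Lie solvable restricted enveloping algebras in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siciliano and Usefi determined the restricted Lie algebras of characteristic 2 whose restricted enveloping algebra is Lie solvable. We give a short proof of their theorem, based on tensor products of 2-dimensional modules and on one commutator identity. The proof also shows that one of their five conditions is redundant.
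\end{abstract}

\maketitle

\section{Introduction}

An associative algebra is called Lie solvable when the bracket $[x,y]=xy-yx$ makes it a solvable Lie algebra. For group algebras this property was settled by Passi, Passman and Sehgal \cite{PPS}. In characteristic 2 their answer is that the group must have a subgroup of index at most 2 whose commutator subgroup is a finite 2-group.

The corresponding question for the restricted enveloping algebra $u(L)$ of a restricted Lie algebra $L$ of characteristic $p$ was answered by Riley and Shalev \cite{RS} for odd $p$: the derived subalgebra $L'$ must be finite-dimensional and $p$-nilpotent. For $p=2$ there are more examples, since $2\times2$ matrices over a commutative algebra are then Lie solvable. This case was solved twenty years later by Siciliano and Usefi \cite{SU}; see also their survey \cite{SU2}. Our aim is to give a simpler proof of their theorem.

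Some terminology is needed for the statement. We write $Z(L)$ for the center of $L$ and $\la X\ra$ for the linear span of $X$. A subset of $L$ is \emph{$2$-nilpotent} if a fixed power of the map $x\mapsto x^{[2]}$ sends it to zero. A restricted subalgebra $K$ is \emph{$2$-abelian} if $K'$ is finite-dimensional and 2-nilpotent, and \emph{strongly abelian} if both the bracket and the power map vanish on $K$.

\begin{mainthm}[Siciliano and Usefi]
Let $L$ be a restricted Lie algebra over a field $\F$ of characteristic $2$, and let $\Lie=L\otimes_\F\bar\F$, where $\bar\F$ is an algebraic closure of $\F$. The algebra $u(L)$ is Lie solvable precisely when, for some finite-dimensional $2$-nilpotent restricted ideal $I$ of $\Lie$, the quotient $G=\Lie/I$ is of one of the following types.
\begin{enumerate}
\item[(i)] Some abelian restricted ideal has codimension at most $1$ in $G$.
\item[(ii)] $G$ is nilpotent of class $2$, with $\dim G/Z(G)=3$.
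\item[(iii)] $G=\la x_1,x_2,y\ra\oplus Z(G)$, with $[x_i,y]=x_i$ for $i=1,2$ and $[x_1,x_2]\in Z(G)$.
\item[(iv)] $G=\la x,y\ra\oplus H\oplus Z(G)$ for a finite-dimensional strongly abelian restricted subalgebra $H$, with $[x,y]=x$, $[y,h]=h$ and $[x,h]\in Z(G)$ for all $h\in H$.
\item[(v)] $G=\la x,y\ra\oplus H\oplus Z(G)$ for a finite-dimensional abelian subalgebra $H$, with $[x,y]=x$, $[y,h]=h$, $[x,h]\in Z(G)$ and $[x,h]^{[2]}=h^{[2]}$ for all $h\in H$.
\end{enumerate}
\end{mainthm}

The proof in \cite{SU} rests on the theorem of Zalesskii and Smirnov \cite{ZS} and of Sharma and Srivastava \cite{SS} that, in a Lie solvable ring $R$, the ideal generated by $[[[R,R],[R,R]],R]$ is nilpotent. It then goes through a long list of cases, evaluating a specially chosen commutator in each. We need neither that theorem nor those computations. Apart from textbook material, our only input is the description of the restricted enveloping algebras with a polynomial identity, due to Passman \cite{Pa} and Petrogradsky \cite{Pe}, which is also the starting point of \cite{SU}.

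There are two arguments. When the center has finite codimension, Lie solvability amounts to all simple modules having dimension at most 2. A tensor product of two 2-dimensional simple modules is then reducible, and the list follows from this by linear algebra (Section~\ref{finite}). When the center has infinite codimension, one lemma on Lie solvable algebras, applied twice, gives type (i) (Section~\ref{infinite}). In Section~\ref{final} we prove sufficiency. There we also see that type (v) is type (iv) in another basis, and that types (i), (iv) and (v) together form the analogue of the condition of Passi, Passman and Sehgal.

Several ideas come from earlier work. From \cite{SU} we take the passage to quotients by finite-dimensional 2-nilpotent ideals, the use of the PBW Theorem to contradict the nilpotency of an ideal, and the embedding into $2\times2$ matrices. The ideal $D$ of Section~\ref{infinite} is the one familiar from the $\Delta$-methods of \cite{BP,Pa}, and Lemma~\ref{gamma} is a calculation in the style of Herstein's work on Lie ideals \cite{He}. Section~\ref{finite} is a counterpart of the results of Amitsur \cite{Am} and of Isaacs and Passman \cite{IP} on groups whose irreducible representations have small degree. A related recent result, not used here, is the description by Bien, Tuyen and Vu \cite{BTV} of the rings $S$ with $M_2(S)$ Lie solvable.

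\section{Preliminary results and notation}

All fields have characteristic 2, so signs are ignored. We put $[a,b,c]=[[a,b],c]$, and denote the Lie derived series of an algebra $R$ by $\delta^0(R)=R$, $\delta^{k+1}(R)=[\delta^k(R),\delta^k(R)]$. An $L$-module always means a $u(L)$-module, and $L$ acts on tensor products by $x(v\otimes w)=xv\otimes w+v\otimes xw$. For brevity, a finite-dimensional 2-nilpotent restricted ideal is called a \emph{small ideal}.

\begin{thm}[\cite{Pa,Pe}]\label{PI}
If $u(L)$ satisfies a polynomial identity, then $L$ has a small ideal $I$ such that $L/I$ has an abelian restricted ideal of finite codimension.
\end{thm}

By the PBW Theorem \cite[Chapter 2]{SF}, the graded algebra associated with the degree filtration of $u(L)$ is the exterior algebra $\Lambda(L)$. Thus every nonzero element of $u(L)$ has a leading term in $\Lambda(L)$.

\begin{lem}\label{pbw}
For each nonzero $f\in u(L)$ there is a finite-dimensional subspace $T$ of $L$ such that $fg\ne0$ whenever the leading term of $g$ has nonzero image in $\Lambda(L/T)$.
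\end{lem}

\begin{proof}
Choose $T$ so that the leading term $\omega$ of $f$ lies in $\Lambda(T)$, and write $L=T\oplus T_1$. Let $\theta$ be the leading term of $g$, and let $\theta_0\neq0$ be its component in $\Lambda(T_1)$. In $\Lambda(L)=\Lambda(T)\otimes\Lambda(T_1)$, the component of $\omega\theta$ of lowest degree in $T$ is $\omega\otimes\theta_0\ne0$.
\end{proof}

\begin{lem}\label{small}
If $B$ is a finite-dimensional $2$-nilpotent ideal of $L$, then $Bu(L)$ is a nilpotent ideal of $u(L)$. If $J$ is a nilpotent ideal of $u(L)$, then $L\cap J$ is a small ideal of $L$.
\end{lem}

\begin{proof}
The unital subalgebra generated by $B$ is spanned by ordered monomials, with bounded exponents, in a basis of $B$. So it is finite-dimensional, and $B$ acts on it by nilpotent left multiplications. Engel's Theorem gives $B^n=0$ for some $n$, and $Bu(L)=u(L)B$ gives $(Bu(L))^n=0$.

If $J^n=0$, then $L\cap J$ is a 2-nilpotent restricted ideal. Its dimension is less than $n$, because a product of linearly independent elements of $L$ is nonzero.
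\end{proof}

In particular, every finite-dimensional 2-nilpotent ideal lies in a small ideal. Also, for $I$ small, $u(L)$ is Lie solvable if and only if $u(L/I)\cong u(L)/Iu(L)$ is, and the preimage of a small ideal of $L/I$ is small. We may therefore factor out small ideals repeatedly.

Finally, let $C$ be a commutative algebra. In $M_2(C)$ commutators have trace zero, and commutators of matrices of trace zero are scalar, so $\delta^3(M_2(C))=0$. For $n\ge3$ the algebra $M_n(\F)$ is not Lie solvable, as $e_{ik}=[e_{ij},e_{jk}]$ for distinct $i,j,k$.

\section{Center of finite codimension}\label{finite}

In this section $\F$ is algebraically closed and $Z=Z(L)$ has finite codimension in $L$. We first translate Lie solvability into a condition on modules.

\begin{lem}\label{modules}
Let $L_0$ be the restricted subalgebra generated by a vector space complement of $Z$ in $L$. Then the Jacobson radical $J$ of $u(L_0)$ is nilpotent and the simple $L_0$-modules are finite-dimensional. Moreover, $u(L)$ is Lie solvable if and only if they all have dimension at most $2$.
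\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be a basis of the complement. Then $L_0=\la e_1,\dots,e_n\ra\oplus Z_0$, where $Z_0$ is the restricted subalgebra generated by the $Z$-components of the $[e_i,e_j]$ and the $e_i^{[2]}$. Hence $u(L_0)$ is a finite module over the finitely generated central subalgebra $u(Z_0)$. Any such algebra has nilpotent Jacobson radical and finite-dimensional simple modules, by the Nullstellensatz (see \cite[\S13.10]{MR}).

Since $u(L)$ is a quotient of $u(L_0)\otimes u(Z)$, it is Lie solvable if and only if $u(L_0)$ is, that is, if and only if $u(L_0)/J$ is. By Burnside's Theorem, $u(L_0)/J$ is a subdirect product of the algebras $\End V$ with $V$ simple. The remarks on matrices above finish the proof.
\end{proof}

For a nonzero vector $v$ of an $L$-module, put $L_v=\{x\in L\mid xv\in\F v\}$. This is a restricted subalgebra, and it is a hyperplane of $L$ if the module is simple of dimension 2.

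\begin{lem}\label{stabilizer}
Suppose that all simple $L$-modules have dimension at most $2$, and let $V,W$ be simple of dimension $2$. Then $L_v=L_w$ for some nonzero $v\in V$ and $w\in W$.
\end{lem}

\begin{proof}
Let $U$ be a simple submodule of $V\otimes W$. We claim that $U\cap(v\otimes W)$ has codimension 1 in $U$ for some $v\ne0$. This is clear if $\dim U=1$. If $\dim U=2$, view $V\otimes W$ as a space of $2\times2$ matrices. The determinant has a nontrivial zero on $U$, so $U$ meets some $v\otimes W$ nontrivially. Also $U\ne v\otimes W$, since $V$ is simple. The claim follows.

The image of $U$ in $(V/\F v)\otimes W$ is therefore a line $(V/\F v)\otimes w$, and it is stable under $L_v$. As $L_v$ acts by scalars on $V/\F v$, we get $L_v\subseteq L_w$. Both are hyperplanes, so they are equal.
\end{proof}

\begin{prop}\label{finitecase}
If $u(L)$ is Lie solvable, then $L/I$ is of one of the types \textup{(i)--(iv)} for some small ideal $I$.
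\end{prop}

\begin{proof}
Take $L_0$ and $J$ as in Lemma~\ref{modules}. By Lemma~\ref{small}, $I=L_0\cap J$ is a small ideal of $L_0$, and hence of $L=L_0+Z$. If $L_0/I$ is of one of the types (i)--(iv), then so is $L/I$: add the image of $Z$ to the center and, for type (i), to the abelian ideal. Replacing $L$ by $L_0/I$, we may thus assume that
\begin{equation}\label{faithful}
\parbox{0.8\textwidth}{all simple $L$-modules have dimension at most 2, and no nonzero element of $L$ annihilates all of them.}
\end{equation}
We may also assume that $L$ is not abelian, so the class $\cV$ of 2-dimensional simple modules is not empty. For $V\in\cV$, let $Z_V$ consist of the elements of $L$ acting on $V$ as scalars. By Schur's Lemma and \eqref{faithful}, $Z=\bigcap_{V\in\cV}Z_V$.

\step{1}{All modules in $\cV$ have the same trace $\tau\colon L\to\F$.}
Let $\tau_V(x)$ be the trace of $x$ on $V$. By the Cayley--Hamilton Theorem, $x^{[2]}+\tau_V(x)x\in Z_V$. Given $V,W\in\cV$, the hyperplane $K=L_v=L_w$ of Lemma~\ref{stabilizer} contains $Z_V$ and $Z_W$. Hence $(\tau_V(x)+\tau_W(x))x\in K$ for all $x$. So the linear form $\tau_V+\tau_W$ vanishes outside $K$, and therefore everywhere.

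It follows that, for all $x,y\in L$,
\begin{equation}\label{CH}
x^{[2]}+\tau(x)x\in Z,\qquad [x,y]+\tau(x)y+\tau(y)x\in Z,
\end{equation}
the second relation being the polarization of the first. Put $N=\ker\tau$. It contains $L'$ and every $Z_V$, and it is a restricted ideal with $N'\subseteq Z$. Matrices of trace zero modulo scalars form a plane, so $\dim N/Z_V\le2$.

\step{2}{If $\tau=0$, then $L$ is of type \textup{(i)} or \textup{(ii)}.}
Here $L=N$ is nilpotent of class 2, and we may assume $\dim L/Z\neq3$. Each $Z_V$ has codimension exactly 2, since $L$ does not act on $V$ by commuting operators. Its annihilator is a plane $P_V$ in $(L/Z)^*$. These planes span $(L/Z)^*$, and by Lemma~\ref{stabilizer} any two of them have a line in common.

We claim that some line lies in all of them. This is clear if $\dim L/Z=2$. If $\dim L/Z\ge4$, take two distinct planes $P_1,P_2$ of the family, meeting in the line $\ell$, and a third one $P_3\not\subseteq P_1+P_2$. Any plane of the family not containing $\ell$ meets $P_1$ and $P_2$ in distinct lines, and so lies in $P_1+P_2$. In particular $P_3\cap(P_1+P_2)=\ell$. A plane of the family not containing $\ell$ would thus meet $P_3$ trivially, which is impossible.

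Hence some hyperplane $K$ of $L$ contains every $Z_V$. As $\dim K/Z_V=1$, it acts by commuting operators on every simple module, and so it is abelian. Since $K\supseteq Z$, it is a restricted ideal by \eqref{CH}.

\step{3}{If $\tau\ne0$, then $L$ is of type \textup{(i)}, \textup{(iii)} or \textup{(iv)}.}
Let $y$ be any element with $\tau(y)=1$. By \eqref{CH}, $\ad y$ is idempotent and induces the identity on $N/Z$. So its image $E$ satisfies
\[
L=\F y\oplus E\oplus Z,\qquad N=E\oplus Z,\qquad [y,e]=e\quad(e\in E).
\]
If $N$ is abelian we have type (i), and if $\dim N/Z=2$ we have type (iii). Assume from now on that $N$ is not abelian and $\dim N/Z\geq3$.

For $e\in E$, the central element $e^{[2]}$ acts on each simple module $X$ as a scalar $q_X(e)$. Let $Q$ be the set of all the functions $q_X$ on $E$. It has two properties.
\begin{enumerate}
\item[(a)] \emph{Each $q_X$ is a product of two linear forms.} If $\dim X=1$, then $q_X=0$. If $\dim X=2$, then $y$ has trace 1 and hence distinct eigenvalues on $X$. In a basis of eigenvectors, $e=[y,e]$ has zero diagonal, and $q_X(e)$ is the product of its other two entries.
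\item[(b)] \emph{$Q$ is closed under addition.} Indeed, $q_{X_1}+q_{X_2}=q_X$ for any simple submodule $X$ of $X_1\otimes X_2$.
\end{enumerate}

We now make a particular choice of $y$. Pick $V\in\cV$ on which $N$ does not act by commuting operators. Since $\dim N/Z_V\le2$, we have $Z_V\ne Z$, so $Z_V\not\subseteq Z_W$ for some $W\in\cV$. Let $K=L_v=L_w$ be as in Lemma~\ref{stabilizer}. Triangular $2\times2$ matrices of trace zero commute, so $K\ne N$, and we can take $y\in K$. Complete $v$ and $w$ to bases of $V$ and $W$ consisting of eigenvectors of $y$. Then $e\in E$ acts on $V$ and $W$ by matrices
\[
\begin{pmatrix}0&m_1(e)\\ a(e)&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&m_2(e)\\ a(e)&0\end{pmatrix}.
\]
Here the two lower left entries are linear forms with the same kernel $H=K\cap E$, and we have rescaled a basis vector to make them equal. The choice of $V$ shows that $a,m_1$ are linearly independent, and $Z_V\not\subseteq Z_W$ shows that $m_2\notin\la a,m_1\ra$. Put $m_3=m_1+m_2$. By (b), $am_i\in Q$ for $i=1,2,3$.

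We claim that every $q\in Q$ vanishes on $H=\ker a$. Suppose not, and write $q=rs$ with $r,s$ linear. By (a) and (b), $q+am_i$ is also a product of two linear forms, and it agrees with $rs$ on $H$. Unique factorization of polynomials on $H$ gives $q+am_i=(r+\alpha_ia)(s+\beta_ia)$ for some $\alpha_i,\beta_i\in\F$. That is,
\[
m_i=\beta_ir+\alpha_is+\alpha_i\beta_ia\qquad(i=1,2,3).
\]
As $a,m_1,m_2$ are linearly independent, so are $a,r,s$, and $\alpha_1\beta_2+\alpha_2\beta_1\ne0$. But comparing coefficients in $m_3=m_1+m_2$ yields
\[
(\alpha_1+\alpha_2)(\beta_1+\beta_2)=\alpha_3\beta_3=\alpha_1\beta_1+\alpha_2\beta_2,
\]
whence $\alpha_1\beta_2+\alpha_2\beta_1=0$. This contradiction proves the claim.

By \eqref{faithful}, $h^{[2]}=0$ for all $h\in H$, and polarization gives $[H,H]=0$. Taking any $x\in E\setminus H$, we see that $L$ is of type (iv).
\end{proof}

\section{Center of infinite codimension}\label{infinite}

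Here the field is any field of characteristic 2. The following lemma is what allows us to do without the theorem of Zalesskii and Smirnov.

\begin{lem}\label{gamma}
Let $R$ be a Lie solvable algebra and $S$ a unital subalgebra with center $C$. Let $\Gamma$ be the ideal of $S$ generated by those commutators $[s,r,c]$, with $s\in S$, $r\in R$ and $c\in C$, that belong to $S$. Then $\Gamma$ is nilpotent.
\end{lem}

\begin{proof}
Let $U$ be a Lie ideal of $R$, and let $M$ be an ideal of $S$ contained in $U$. Take $m,n\in M$, $r\in R$ and $c\in C$. The elements $X=[m,r]$ and $cX=[m,cr]$ lie in $U$, as do $n$ and $cn$. Hence
\[
[m,r,c]\,n=[X,cn]+[cX,n]\in[U,U].
\]
For $s\in S$, the Leibniz rule now gives
\[
m\,[s,r,c]\,n=[ms,r,c]\,n+[m,r,c]\,sn\in[U,U].
\]
Thus $M\Gamma M\subseteq[U,U]$. Starting from $\Gamma^0=S\subseteq R$, we obtain by induction that $\Gamma^{2^k-1}\subseteq\delta^k(R)$ for all $k$.
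\end{proof}

\begin{prop}\label{infinitecase}
Suppose that $L$ has an abelian restricted ideal $A$ of finite codimension, and that $Z(L)$ has infinite codimension. If $u(L)$ is Lie solvable, then $L$ has a $2$-abelian restricted ideal of codimension $1$.
\end{prop}

\begin{proof}
Put $D=\{x\in L\mid\dim[x,A]<\infty\}$. The operators of finite rank form an ideal of $\End A$, so $D$ is a restricted ideal of $L$ containing $A$. As $D/A$ is finite-dimensional, the ideal $B=A\cap Z(D)$ of $L$ is the common kernel in $A$ of finitely many operators of finite rank. So $B$ has finite codimension in $L$. It follows that $D'$ is finite-dimensional and that $D\ne L$. Fix $x\in L\setminus D$.

\step{1}{$D'$ is $2$-nilpotent.}
Apply Lemma~\ref{gamma} to $R=u(L)$ and $S=u(D)$, and let $n$ be a power of 2 with $\Gamma^n=0$. For $d_1,d_2\in D$ and $b\in B$ we have
\[
[d_1,d_2x,b]=[d_1,d_2][x,b]\in S.
\]
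Hence $z[x,B]\subseteq\Gamma$ for every $z\in D'$. Since $[x,B]\subseteq B$ is central in $S$, we get $z^nb_1\cdots b_n=0$ for all $b_i\in[x,B]$. But $[x,B]$ is infinite-dimensional, so the $b_i$ can be chosen linearly independent modulo any given finite-dimensional subspace. Lemma~\ref{pbw} then forces $z^n=0$.

\step{2}{$L=D+\F x$.}
Let $y\in L$, and apply Lemma~\ref{gamma} to $R=u(L)$ and $S=u(A)$. For $a,c\in A$, the new ideal $\Gamma$ contains
\[
[a,xy,c]=[a,x][c,y]+[c,x][a,y].
\]
Since $\Gamma$ is nilpotent, $f\Gamma=0$ for some nonzero $f\in S$. Let $T$ be the subspace given by Lemma~\ref{pbw}, and let $\xi,\eta\colon A\to L/T$ be induced by $\ad x$ and $\ad y$. Then
\[
\xi(a)\wedge\eta(c)=\xi(c)\wedge\eta(a)\qquad\text{for all }a,c\in A.
\]
As $x\notin D$, we can fix $a\in A$ and a linear form $\lambda$ on $L/T$ with $\lambda(\xi(a))=1$. Put $\alpha=\lambda(\eta(a))$. Contracting the last equation with $\lambda$ gives
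\[
\eta(c)+\alpha\xi(c)\in\la\xi(a),\eta(a)\ra\qquad\text{for all }c\in A.
\]
So $[y+\alpha x,A]$ is finite-dimensional, that is, $y+\alpha x\in D$.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

Two lemmas take care of sufficiency.

\begin{lem}\label{hyperplane}
If $L$ has a $2$-abelian restricted subalgebra $K$ of codimension at most $1$, then $u(L)$ is Lie solvable. Such a subalgebra exists when $L$ is of type \textup{(i)}, \textup{(iv)} or \textup{(v)}.
\end{lem}

\begin{proof}
As a right $u(K)$-module, $u(L)$ is free of rank at most 2, so left multiplication embeds it in $M_2(u(K))$. By Lemma~\ref{small}, the ideal $K'u(K)$ of $u(K)$ is nilpotent, and the quotient by it is commutative. Hence $M_2(u(K))$ is Lie solvable.

For type (i) the existence of $K$ is clear. For type (iv), $\ad y$ is idempotent, so $y^{[2]}+y\in Z(L)$. Thus $K=\F y+H+Z(L)$ is a restricted subalgebra of codimension at most 1, with $K'\subseteq H$.

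For type (v), put $y_1=y+x$ and $H_1=\{h+[x,h]\mid h\in H\}$. Then $[x,y_1]=x$, and for $h_1=h+[x,h]$ we have
\[
[y_1,h_1]=h_1,\qquad [x,h_1]\in Z(L),\qquad h_1^{[2]}=h^{[2]}+[x,h]^{[2]}=0.
\]
So $L=\la x,y_1\ra\oplus H_1\oplus Z(L)$ is of type (iv).
\end{proof}

\begin{lem}\label{three}
If $\F$ is algebraically closed and $L$ is of type \textup{(ii)} or \textup{(iii)}, then $u(L)$ is Lie solvable.
\end{lem}

\begin{proof}
We use Lemma~\ref{modules}, with the complement $\la x_1,x_2,y\ra$ for type (iii). The subalgebra $L_0$ is of the same type as $L$, so we may assume $L=L_0$. Let $V$ be a simple module. It is finite-dimensional, and $Z(L)$ acts on it by scalars. It suffices to find $v\neq0$ such that $L_v$ has codimension at most 1, for then $V=u(L)v$ has dimension at most 2 by the PBW Theorem.

For type (ii), the scalars by which commutators act define an alternating form on the 3-dimensional space $L/Z(L)$. This form vanishes on some plane. The preimage of that plane in $L$ acts by commuting operators, and we take for $v$ a common eigenvector.

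For type (iii), every $e\in E=\la x_1,x_2\ra$ satisfies $(\ad e)^2=0$. So $e^{[2]}$ is central and acts as a scalar $q(e)$, where $q$ is a quadratic form on $E$. Choose $e$ with $q(e)=0$ and $\dim E/\F e\le1$. The kernel of $e$ on $V$ is nonzero, and it is stable under $y$ because $[e,y]=e$. If $v$ is an eigenvector of $y$ in this kernel, then $L_v\supseteq\la e,y\ra+Z(L)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Lie solvability is expressed by a multilinear identity, and $u(\Lie)=u(L)\otimes_\F\bar\F$. So we may assume that $\F=\bar\F$ and $L=\Lie$. Sufficiency follows from Lemmas~\ref{small}, \ref{hyperplane} and~\ref{three}.

Conversely, let $u(L)$ be Lie solvable. By Theorem~\ref{PI}, after factoring out a small ideal we may assume that $L$ has an abelian restricted ideal of finite codimension. If $Z(L)$ has finite codimension, Proposition~\ref{finitecase} applies. Otherwise, Proposition~\ref{infinitecase} gives a 2-abelian restricted ideal $D$ of codimension 1. By Lemma~\ref{small}, $D'$ lies in a small ideal $I$ of $L$, and then $L/I$ is of type (i).
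\end{proof}

The preimage of a 2-abelian restricted subalgebra of $\Lie/I$ is 2-abelian when $I$ is small. Lemma~\ref{hyperplane} therefore lets us restate the classification in a form close to that of \cite{PPS}, with subalgebras in the place of subgroups.

\begin{cor}
In the notation of the Main Theorem, $u(L)$ is Lie solvable if and only if either $\Lie$ has a $2$-abelian restricted subalgebra of codimension at most $1$, or $\Lie/I$ is of type \textup{(ii)} or \textup{(iii)} for some small ideal $I$.
\end{cor}

\end{document}
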